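\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group in characteristic zero. We give
a short proof of the theorem of Alexeev and Brion that the spherical
isotropy groups in a $G$-scheme of finite type form finitely many
conjugacy classes. The derivative of a family of spherical subgroups
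defines an extension of modules, and we split this extension by means
of the Iwasawa decomposition. The argument uses no compactification,
vanishing theorem, Hilbert scheme or classification. We recover the
finiteness of the multiplicity-free subvarieties of a $G$-module, up to
automorphisms of the module, and of the multiplicity-free affine
$G$-varieties with a given weight monoid.
\end{abstract}

\title[Finiteness of spherical isotropy groups]
{A short proof of the finiteness of spherical isotropy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

A closed subgroup $H$ of a connected reductive group $G$ is spherical
if a Borel subgroup of $G$ has an open orbit in $G/H$. In
characteristic zero, such subgroups have no continuous moduli. This is
the content of the finiteness theorem of Alexeev and Brion
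\cite[Theorem 3.1]{AB}: in any $G$-scheme of finite type, the spherical
isotropy groups form finitely many conjugacy classes. It implies that
a finite-dimensional $G$-module $V$ has finitely many multiplicity-free
subvarieties modulo $\GL(V)^G$, and that the weight monoid determines
a multiplicity-free affine variety up to finitely many possibilities.
The purpose of this paper is to prove that theorem and its corollaries,
in full generality, from textbook facts on algebraic groups. The moduli
schemes constructed in the first two sections of \cite{AB} are not
needed, and we do not revisit their construction.

The original proof (see also the survey \cite{Br13}) compactifies a
family of spherical orbits by equivariant completion and resolution of
singularities. Results of Bien and Brion \cite{BB} make the fibers
regular, a vanishing theorem of Knop \cite{Kn94a} kills the first
cohomology of their logarithmic tangent bundles, and a nested Hilbert
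scheme converts this vanishing into local triviality. Avdeev and
Cupit-Foutou \cite{ACF} gave another proof of the statement on weight
monoids. It rests on a complete determination of a tangent space of the
moduli scheme, by computations with root systems. Their method also
yields Losev's uniqueness theorem \cite{Lo}, which ours does not.

We work with the subgroup $H$ itself. Regard a one-parameter family of
spherical subgroups as a single subgroup $H$ over the algebraic closure
$F$ of $k(s)$, where $k$ is the ground field. Differentiation in $s$
gives a cocycle $h\mapsto h^{-1}\partial h$ on $H$ with values in
$\fg_F/\fh$, and hence an extension of $H$-modules
$$
0\rightarrow Fe\rightarrow W\rightarrow \fh^{\perp}\rightarrow 0.
$$
If it splits, then solving a linear differential equation conjugates
$H$ to a subgroup independent of $s$. To split it, we take the
covectors in $\fh^{\perp}$ that vanish on the Lie algebra of a suitable
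maximal unipotent subgroup, lift them to $W$, and let $C$ be the
closure of their $H$-translates. Since $H$ is spherical, the cone $C$
dominates $\fh^{\perp}$. The Iwasawa decomposition over $F((t))$ shows
in a few lines that $e\notin C$. So $C$ contains an invariant
hypersurface that misses $e$, and the differential at $e$ of its
equation is the required splitting. Thus we prove the vanishing of the
one class that comes from the family, rather than of a cohomology
group.

Several ingredients are borrowed. That rigidity should be proved
infinitesimally is the point of view of \cite{AB}. Sweeping out a
cotangent bundle by covectors conormal to unipotent orbits is an idea
of Knop \cite{Kn90,Kn94b}. Logarithmic derivatives and descent to a
field of constants are standard in differential algebra, see Kolchin
\cite{Ko} and Buium \cite{Bu}. The use of formal arcs is modeled on the
proof of the Hilbert--Mumford criterion \cite[\S 2.1]{GIT}, and passing
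from an invariant polynomial to an invariant linear form by
differentiating at a fixed vector is classical. Our intermediate
Theorem \ref{descent} is also known: in \cite[Appendix A]{Bo} it is
deduced from \cite[Theorem 3.1]{AB}, following Knop, whereas here the
implication is reversed. What appears to be new is the proof of
Proposition \ref{split}.

Section 1 contains three standard lemmas, with proofs, and Section 2
the main argument. The finiteness theorem and its corollaries are in
Section 3.

\section{Spherical subgroups and derivations}

\subsection{Notation and conventions}

The ground field $k$ is algebraically closed of characteristic zero,
and $G\subseteq\GL_n$ is a connected reductive group over $k$. We fix
a Borel subgroup $B=TU$, with maximal torus $T$ and unipotent radical
$U$. Lie algebras are denoted by Gothic letters. Subgroups are closed,
but need not be connected; recall that group schemes of finite type
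over a field of characteristic zero are smooth. A point of a
$k$-scheme is a $k$-point unless stated otherwise.

Extension of scalars is indicated by a subscript. The coadjoint action
is given by $\langle g\xi,v\rangle=\langle\xi,\Ad(g)^{-1}v\rangle$, and
$\fh^{\perp}\subseteq\fg^*$ is the annihilator of a subspace
$\fh\subseteq\fg$. A subgroup $H$ is spherical exactly when the open
subset $\{g\in G\mid \fb+\Ad(g)\fh=\fg\}$ is non-empty. So this
property is unaffected by passing between two algebraically closed
fields over which $H$ is defined.

Let $F\supseteq k$ be a field, $\cO=F[[t]]$ and $L=F((t))$. By the
\emph{Iwasawa decomposition}, every element of $G(L)$ has the form
\begin{equation}\label{iwasawa}
g\,\nu(t)\,u,\qquad g\in G(\cO),\quad u\in U(L),
\end{equation}
where $\nu:\mathbb G_m\to T$ is a one-parameter subgroup over $k$.
Indeed, $G(L)=G(\cO)B(L)$ because $G/B$ is complete and $G\to G/B$ is
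Zariski locally trivial, and $L^*=\cO^*\,t^{\mathbb Z}$.

\subsection{Covectors on a spherical homogeneous space}

The two lemmas of this subsection will be applied over an algebraically
closed extension of $k$. The first is due to Brion \cite{Br86} and
Vinberg \cite{Vi}. We include its proof by minimal parabolic subgroups,
after Matsuki \cite{Ma} and Knop \cite{Kn95}.

\begin{lemma}\label{orbits}
If $H$ is spherical, then $B$ has finitely many orbits in $G/H$.
\end{lemma}

\begin{proof}
By Noetherian induction, it is enough to find a dense $B$-orbit in
every irreducible closed $B$-stable subset $Y\subseteq G/H$. We use
descending induction on $\dim Y$; the case $Y=G/H$ is the hypothesis.

If $Y\ne G/H$, then $PY\neq Y$ for some parabolic subgroup $P\supset B$
with $P/B\simeq\mathbb P^1$, since $B$ and these subgroups generate
$G$. The set $PY$ is closed and irreducible, so it has a dense orbit
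$Bz$ by induction. Then $Pz$ is open in $PY$ and meets $Y$. The
isotropy group $P_z$ has a dense orbit in the curve $B\backslash P$,
hence finitely many orbits there. So $Pz$ consists of finitely many
$B$-orbits, and one of those in $Y\cap Pz$ is dense in $Y$.
\end{proof}

\begin{lemma}\label{dense}
Every spherical subgroup has a conjugate $H$ such that
\begin{equation}\label{star}
H\cdot(\fh^{\perp}\cap\fu^{\perp})\ \text{ is dense in }\ \fh^{\perp}.
\end{equation}
\end{lemma}

\begin{proof}
An invariant non-degenerate form identifies $\fg^*$ with $\fg$, and
$\fu^{\perp}$ with $\fb$. As the Borel subalgebras cover $\fg$, we have
$\fg^*=G\cdot\fu^{\perp}$. For a spherical subgroup $H$, Lemma
\ref{orbits} expresses $G$ as a finite union of double cosets $Hg_iB$.
Thus
$$
\fh^{\perp}=\bigcup_i H\cdot(\fh^{\perp}\cap g_i\fu^{\perp}).
$$
One term of this union is dense; replace $H$ with the corresponding
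$g_i^{-1}Hg_i$.
\end{proof}

\subsection{The logarithmic derivative}

By a \emph{differential field} we mean a field $F\supseteq k$ with a
$k$-linear derivation $\partial$. For $g\in G(F)$, put
$$
\ell(g)=g^{-1}\partial g,
$$
where $\partial$ is applied to the matrix entries. Then
$\ell(g)\in\fg_F$, because $g+\varepsilon\,\partial g$ is a point of
$G$ over $F[\varepsilon]/(\varepsilon^2)$. This only uses that $G$ is
defined over $k$; so $\ell(u)\in\fu_F$ for $u\in U(F)$. The Leibniz
rule gives
\begin{equation}\label{cocycle}
\ell(g_1g_2)=\Ad(g_2)^{-1}\ell(g_1)+\ell(g_2).
\end{equation}
For a subgroup $H$ of $G_F$, the element $\ell(h)$ need not lie in
$\fh$. Its class modulo $\fh$ measures how $H$ varies.

\begin{lemma}\label{derivative}
Let $F$ be an algebraically closed differential field and $H$ a
subgroup of $G_F$.

\noindent
(i) There is a morphism of $F$-varieties $c:H\to\fg_F/\fh$ such that
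$c(h)$ is the class of $\ell(h)$, for every differential field $L$
extending $F$ and every $h\in H(L)$.

\noindent
(ii) If $c=0$ and the kernel of $\partial$ in $F$ is $k$, then $H$ is
defined over $k$.
\end{lemma}

\begin{proof}
Let $I\subset F\otimes_k k[G]$ be the ideal of $H$. Write
$f^{\partial}=(\partial\otimes1)f$, and let $D_v$ be the left-invariant
vector field with value $v$ at the identity. For $f\in I$ and
$h\in H(L)$, differentiating $f(h)=0$ gives
\begin{equation}\label{chain}
f^{\partial}(h)+(D_{\ell(h)}f)(h)=0.
\end{equation}

(i) Near any point of the smooth variety $H$, choose
$\dim G-\dim H$ elements of $I$ with independent differentials. The
corresponding equations (\ref{chain}) form an invertible linear system
for the class of $\ell(h)$, whose coefficients are regular functions of
$h$ defined over $F$. Cramer's rule defines $c$ locally. These local
morphisms glue, as they agree on $F$-points.

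(ii) By (\ref{chain}), $I$ is stable under $\partial\otimes1$. Let $E$
be a finite-dimensional subspace of $k[G]$, with a chosen basis, and
take the basis of $I\cap E_F$ in reduced echelon form. The derivative
of each of its vectors lies in $I\cap E_F$ and is zero in all pivot
positions, so it is zero. Hence these vectors lie in $E$, and $I$ is
spanned by $I\cap k[G]$.
\end{proof}

\section{Rigidity of spherical subgroups}

\subsection{The derivative is a coboundary}

The following proposition is the main step.

\begin{proposition}\label{split}
Let $F$ be an algebraically closed differential field, and $H$ a
subgroup of $G_F$ satisfying (\ref{star}). Then there exists
$\eta\in\fg_F$ such that
\begin{equation}\label{coboundary}
\ell(h)+\Ad(h)^{-1}\eta-\eta\in\fh\qquad\text{for all } h\in H(F).
\end{equation}
\end{proposition}

\begin{proof}
For any differential field $L$, formula (\ref{cocycle}) shows that
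$$
g\cdot(\xi,\tau)=\bigl(g\xi,\ \tau+\langle\xi,\ell(g)\rangle\bigr)
$$
is an $L$-linear action of the abstract group $G(L)$ on
$\fg_L^*\oplus L$. It fixes the vector $e=(0,1)$. The subspace
$$
W=\fh^{\perp}\oplus F\subseteq\fg_F^*\oplus F
$$
is stable under $H(F)$. By Lemma \ref{derivative} (i), it is a rational
$H$-module, and the action of $H(L)$ on $W_L$ is given by the same
formula whenever $L$ extends $F$. Put
$A=\fh^{\perp}\cap\fu_F^{\perp}$, and let
$$
C=\overline{H\cdot(A\times\{0\})}\subseteq W.
$$
This is a closed $H$-stable cone.

\medskip

\noindent
\emph{Step 1. The vector $e$ is not in $C$.}

Let $\cO=F[[t]]$ and $L=F((t))$. Extend $\partial$ to $L$ coefficient
by coefficient, so that $\partial t=0$ and $\partial\cO\subseteq\cO$.
Then $\ell(G(\cO))\subseteq\fg\otimes_k\cO$, and hence $G(\cO)$
preserves the lattice $M=(\fg^*\otimes_k\cO)\oplus\cO$.

Suppose that $e\in C$. Then $e$ is in the closure of the image of some
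curve mapping to $H\times A$. Expanding at a suitable point of the
smooth projective model of that curve, we obtain $h\in H(L)$ and
$\xi\in A_L$ with
$$
h\cdot(\xi,0)\in e+tM.
$$
Write $h=gb$ with $g\in G(\cO)$ and $b=\nu(t)u$, as in
(\ref{iwasawa}). Since $g^{-1}$ fixes $e$ and preserves $tM$, we get
$$
b\cdot(\xi,0)\in e+tM.
$$
But $\nu(t)$ has entries in $k[t,t^{-1}]$, so $\ell(\nu(t))=0$ and
$\ell(b)=\ell(u)\in\fu_L$. As $\xi$ vanishes on $\fu_L$, the last
coordinate of $b\cdot(\xi,0)$ is $0$, which is not in $1+t\cO$. This is
a contradiction.

\medskip

\noindent
\emph{Step 2. Some $H$-invariant linear form on $W$ takes the value $1$
at $e$.}

By (\ref{star}), the projection $C\to\fh^{\perp}$ is dominant, and by
Step 1, $C\ne W$. So $\dim C=\dim W-1$. The union of the irreducible
components of $C$ of that dimension is an $H$-stable conical
hypersurface. Its reduced equation $Q$ is homogeneous of some degree
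$m\geq1$, and is an eigenvector of $H$. Since $e$ is fixed and
$Q(e)\neq0$, the polynomial $Q$ is invariant, and so is its
differential $dQ_e\in W^*$. By Euler's formula,
$dQ_e(e)=mQ(e)\neq0$. Rescaling $dQ_e$ gives the desired form.

This form can be written $(\xi,\tau)\mapsto\tau+\langle\xi,\eta\rangle$
with $\eta\in\fg_F$. Its invariance means that
$$
\langle\xi,\ell(h)\rangle+\langle h\xi,\eta\rangle
=\langle\xi,\eta\rangle
$$
for all $\xi\in\fh^{\perp}$ and $h\in H(F)$, which is
(\ref{coboundary}).
\end{proof}

\subsection{Descent to the ground field}

We now integrate (\ref{coboundary}).

\begin{theorem}\label{descent}
Let $F$ be an algebraically closed extension of $k$. Every spherical
subgroup $H$ of $G_F$ is conjugate under $G(F)$ to a subgroup defined
over $k$.
\end{theorem}

\begin{proof}
As $H$ is defined by finitely many equations, we may assume that $F$
has finite transcendence degree over $k$. By induction along a tower of
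algebraically closed subfields, we may then assume that $F$ is the
algebraic closure of $k(s)$. Give $F$ the derivation $\partial=d/ds$.
Conjugate $H$ as in Lemma \ref{dense}, and take $\eta$ as in
Proposition \ref{split}.

The element $s$ and the entries of $\eta$ are rational functions on
some smooth curve over $k$. Choose a point of it where they are all
regular and $ds\ne0$; after a translation, $s$ is a local coordinate
there. Taylor expansion extends to an embedding of $F$ into the
algebraically closed field
$$
\Omega=\bigcup_{r\ge1}k((s^{1/r})).
$$
This embedding commutes with $d/ds$, since $F$ is algebraic over
$k(s)$. The kernel of $d/ds$ in $\Omega$ is $k$, and
$\eta\in\fg\otimes_k k[[s]]$.

The linear equation $\partial a=a\eta$, $a(0)=1$, has a solution
$a\in\GL_n(k[[s]])$. This solution lies in $G$. Indeed, the ideal $J$
of $G$ in $k[\GL_n]$ is stable under the $D_v$, $v\in\fg$. So the
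$f(a)$, $f\in J$, generate an ideal of $k[[s]]$ which is stable under
$d/ds$ and contained in $(s)$, and such an ideal is zero.

By Lemma \ref{derivative} (i), relation (\ref{coboundary}) is an
identity between morphisms on $H$, so it remains valid over $\Omega$.
Since $\ell(a)=\eta$, formula (\ref{cocycle}) gives, for all
$h\in H(\Omega)$,
$$
\ell(aha^{-1})=\Ad(a)\bigl(\ell(h)+\Ad(h)^{-1}\eta-\eta\bigr)
\in\Lie(aH_{\Omega}a^{-1}).
$$
By Lemma \ref{derivative} (ii), $aH_{\Omega}a^{-1}=(H_0)_{\Omega}$ for
a subgroup $H_0$ of $G$. The elements conjugating $H$ onto $(H_0)_F$
form a closed subscheme of $G_F$. It has an $\Omega$-point, and hence
an $F$-point by the Nullstellensatz.
\end{proof}

\noindent
{\sl Example}. Let $G=\SL_2$, and let $H$ be the isotropy group of the
quadratic form $x^2+sy^2$. The matrix $a=\diag(s^{-1/4},s^{1/4})$
conjugates $H$ to $\SO_2$, and (\ref{coboundary}) holds with
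$\eta=\ell(a)=\frac{1}{4s}\diag(-1,1)$. At the pole $s=0$, the identity
component of the isotropy group becomes unipotent. So one can only
expect the general members of a family to be conjugate.

\section{The finiteness theorem and its consequences}

\begin{theorem}[{\cite[Theorem 3.1]{AB}}]\label{finite}
Let $X$ be a $G$-scheme of finite type over $k$. Those isotropy groups
$G_x$, $x\in X$, that are spherical form finitely many conjugacy
classes.
\end{theorem}

\begin{proof}
By Noetherian induction, we may assume the assertion for all proper
closed $G$-stable subsets of $X$. Since $G$ is connected, we may thus
assume that $X$ is reduced and irreducible, and that the points with
spherical isotropy group are dense. It suffices to find a non-empty
open subset $X_0$ on which all isotropy groups are conjugate, for the
induction hypothesis applies to the complement of $G\cdot X_0$.

Let $F$ be an algebraic closure of $k(X)$, and $\bar x\in X(F)$ the
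geometric generic point. The equality
$$
\dim B-\dim B_x=\dim G-\dim G_x
$$
holds on a dense subset of each spherical orbit, and hence on a dense
subset of $X$. On some dense open subset of $X$, the dimensions of
$B_x$ and $G_x$ are the same as at $\bar x$. So the equality holds at
$\bar x$, and the isotropy group of $\bar x$ in $G_F$ is spherical. By
Theorem \ref{descent}, there are $g\in G(F)$ and a subgroup
$H_0\subseteq G$ such that $\bar y=g\bar x$ has isotropy group
$(H_0)_F$.

Let $Y$ be the closure of the image of $\bar y:\Spec F\to X$, with its
reduced structure. The isotropy group scheme over $Y$ and the product
$H_0\times Y$ are subschemes of $G\times Y$ with the same generic
fiber. So they coincide over a dense open subset $Y_0\subseteq Y$. The
image of the action map $G\times Y_0\to X$ is constructible, and it
contains the generic point because $\bar x=g^{-1}\bar y$. Hence it
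contains a non-empty open subset $X_0$, and every point of $X_0$ has
isotropy group conjugate to $H_0$.
\end{proof}

The next three statements are Corollaries 3.2--3.4 of \cite{AB}. The
deductions are essentially the ones given there, except that the last
is phrased without the moduli scheme.

\begin{corollary}
The spherical subgroups $H\subseteq G$ such that $N_G(H)/H$ is finite
form finitely many conjugacy classes.
\end{corollary}

\begin{proof}
For every spherical subgroup $H$, one has $N_G(H)=N_G(\fh)$ by
\cite[\S 5]{BP}. So $N=N_G(H)$ is a spherical isotropy group in the
Grassmannian of subspaces of $\fg$, and Theorem \ref{finite} leaves
finitely many choices for $N$ up to conjugacy. A subgroup of finite
index in $N$ is a union of connected components of $N$.
\end{proof}

An irreducible affine $G$-variety $X$ is \emph{multiplicity-free} if no
simple $G$-module occurs twice in $k[X]$. By \cite[Theorem 2]{VK}, this
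holds if and only if $B$ has a dense orbit in $X$. The highest weights
of the simple submodules of $k[X]$ form the \emph{weight monoid} of
$X$. We write $V(\lambda)$ for the simple module with highest weight
$\lambda$.

\begin{corollary}\label{module}
Let $V$ be a finite-dimensional $G$-module. The centralizer $\GL(V)^G$
has finitely many orbits on the set of multiplicity-free closed
$G$-subvarieties of $V$.
\end{corollary}

\begin{proof}
By Theorem \ref{finite}, each such subvariety is $\overline{G\cdot x}$
with $x\in V^H$, where $H$ belongs to a finite list of spherical
subgroups. We may choose them so that $BH$ is dense in $G$. It is
enough to show that $\GL(V)^G$ has finitely many orbits in $V^H$.

Let $\varphi\in V(\lambda)^*$ be a $B$-eigenvector. If $\varphi$
vanishes at $v\in V(\lambda)^H$, then it vanishes on $BH\cdot v$, hence
on $G\cdot v$, and so $v=0$. Thus $\dim V(\lambda)^H\le1$. Now write
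$V=\bigoplus_{i=1}^r E_i\otimes V(\lambda_i)$ with distinct
$\lambda_i$. Then $\GL(V)^G=\prod_i\GL(E_i)$, and as a module for this
group, $V^H$ is the direct sum of some of the $E_i$. So there are at
most $2^r$ orbits.
\end{proof}

\begin{corollary}\label{monoid}
Up to equivariant isomorphism, only finitely many multiplicity-free
affine $G$-varieties have a given weight monoid $\Gamma$.
\end{corollary}

\begin{proof}
We may assume that such a variety $X$ exists. The algebra $k[X]^U$ is
finitely generated \cite[\S 9]{Gr}, so $\Gamma$ has a finite set of
generators $\lambda_1,\ldots,\lambda_r$, which we fix. For any $X$ with
weight monoid $\Gamma$, the monomials in highest weight vectors of
weights $\lambda_1,\ldots,\lambda_r$ are non-zero, so each simple
submodule of $k[X]$ contains one of them. Hence the submodules
$V(\lambda_i)$ generate the algebra $k[X]$. In other words, $X$ is a
closed $G$-subvariety of the fixed module $\bigoplus_i V(\lambda_i)^*$,
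and Corollary \ref{module} applies.
\end{proof}

In the language of \cite{AB}, these isomorphism classes are the orbits
of the adjoint torus in the moduli scheme $\mathrm M_{\Gamma}$. So
Corollary \ref{monoid} also says that these orbits are finite in
number.

\end{document}
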